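\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathfrak H}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}

\title{Modular \texorpdfstring{$L$}{L}-functions and real linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67; Secondary 11F11, 14H51, 14P25, 41A50}
\keywords{Modular forms, completed $L$-functions, periods, real zeros, real algebraic curves}

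\begin{document}

\begin{abstract}
We estimate the rank of $q$ real evaluations of completed $L$-functions on the $d$-dimensional space $S_k(\Gamma_0(N))$, $N>1$. Wang showed that it falls short of $\min(d,q)$ by at most the genus $g$ of $X_0(N)$. We reduce this loss to $O(g/\log N)$, uniformly in the weight and the evaluation points, and show that there is no loss when $|q-d|\ge g$. This range is optimal at every level in all large weights, as is Wang's bound for real zeros. We find the least possible rank exactly when the Fricke quotient has genus zero. We also determine the rank of every set of critical periods, at every level $N>1$ and in every even weight.
\end{abstract}
\maketitle

\section{Introduction and main results}

Fix a level $N>1$ and an even weight $k\ge2$. The completed $L$-function of a cusp form $f=\sum a_f(n)e^{2\pi inz}\in S_k(\Gamma_0(N))$ is the entire function
\begin{equation}\label{eq_mellin}
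\Lambda_N(f,s)=N^{s/2}(2\pi)^{-s}\Gamma(s)L(f,s)=N^{s/2}\int_\R f(ie^x)e^{sx}\,dx.
\end{equation}
Given distinct real nodes $s_1,\ldots,s_\ell$ and positive integers $m_i$ with sum $q$, we call
\[
E:S_k(\Gamma_0(N))\longrightarrow\C^q,\qquad
E(f)=\bigl(\Lambda_N^{(a)}(f,s_i)\bigr)_{1\le i\le\ell,\ 0\le a<m_i},
\]
an \emph{evaluation map of length $q$}. The basic examples come from the periods
\begin{equation}\label{eq_period}
r_n(f)=\int_0^{i\infty}f(z)z^n\,dz,\qquad 0\le n\le k-2,
\end{equation}
since $r_n$ is a nonzero multiple of $\Lambda_N(\,\cdot\,,n+1)$.

At level one the linear independence of periods is well understood. Fukuhara \cite{Fu} found a dual basis of odd periods, and Xue \cite{Xue} considered periods of mixed parity. Lam \cite{Lam} proved that any $\dim S_k(\SL_2(\Z))$ evaluations on one side of the center are independent. For small higher levels there are results of Fukuhara and Yang \cite{FY} and of Choie, Park, and Zagier \cite{CPZ}. Arbitrary levels were treated by Wang \cite{Wang}, whose work is our starting point.

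Let $g$ be the genus of $X_0(N)$ and $h_N$ the genus of its quotient by the Fricke involution $w_N$. Put
\[
d=d_k=\dim S_k(\Gamma_0(N)),\qquad \delta=g-\ind_{\{k=2\}},\qquad \mu_N=[\SL_2(\Z):\Gamma_0(N)],
\]
and $[x]_+=\max\{x,0\}$. We assume $d>0$ throughout. Recall that $g\le\mu_N/12$, and that $g\sim\mu_N/12$ as $N\to\infty$. Denote by $\rho(q)$ the least rank of an evaluation map of length $q$. Trivially $\rho(q)\le\min(d,q)$. Wang \cite[Theorems~1.1 and~3.3]{Wang} proved that $\Lambda_N(f,\cdot)$ has at most $d+\delta-1$ real zeros, with multiplicity, when $f\ne0$, and that
\begin{equation}\label{eq_wang}
\rho(q)\ge\min\{d,[q-\delta]_+\}.
\end{equation}
This determines $\rho$ when $\delta=0$. Otherwise it allows a loss of rank for every $q<d+\delta$, and it is empty for $q\le\delta$. Our first result improves \eqref{eq_wang} whenever $\delta\ge1$ and $1\le q\le d+\delta-2$.

\begin{theorem}\label{thm_rank}
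For all $N>1$, all even $k\ge2$, and all $q\ge1$,
\[
\min\Bigl\{d,\,q,\,\Bigl\lfloor\frac{d+q-\delta}2\Bigr\rfloor\Bigr\}
\le\rho(q)\le
\min\Bigl\{d,\,q,\,\Bigl\lfloor\frac{d+q-\delta}2\Bigr\rfloor+h_N\Bigr\}.
\]
In particular, every evaluation map with $|q-d|\ge\delta$ has maximal rank, and any $d-\delta$ evaluations at distinct real points are linearly independent.
\end{theorem}

The two bounds agree when $h_N=0$. For arbitrary $h_N$, the range of maximal rank cannot be enlarged once the weight is large.

\begin{theorem}\label{thm_sharp}
Fix $N>1$. For every sufficiently large even $k$,
\[
\rho(q)=\min(d,q)\quad\Longleftrightarrow\quad|q-d|\ge g.
\]
Moreover, there is an $f\in S_k(\Gamma_0(N))$ with rational Fourier coefficients for which $\Lambda_N(f,\cdot)$ has exactly $d+g-1$ real zeros, all simple.
\end{theorem}

The second assertion was obtained in \cite[Theorem~3.7]{Wang} under the hypothesis $h_N=0$. Some restriction on the weight is needed: in weight two and at levels $22,28,30,33,46$, there are never more than $d-1$ real zeros \cite[Example~3.6]{Wang}.

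Thus the genus measures the width of the range in which rank can be lost. The amount that can be lost is of smaller order.

\begin{theorem}\label{thm_level}
There is an absolute constant $C$ such that, for all $N>1$, all even $k\ge2$, and all $q\ge1$,
\[
\rho(q)\ge\min(d,q)-C\,\frac{\mu_N}{\log N}\,N^{-|q-d|/(20\mu_N)}.
\]
\end{theorem}

In weight two we have $d-\delta=1$, so Theorem~\ref{thm_rank} says little about independence. Here the spectral gap gives a range proportional to the dimension.

\begin{theorem}\label{thm_two}
If $k=2$ and $N$ is sufficiently large, then $\rho(q)=q$ for all $q\le\mu_N/101$.
\end{theorem}

For the periods \eqref{eq_period}, Theorem~\ref{thm_rank} is strong enough to give a complete answer.

\begin{corollary}\label{cor_periods}
Let $N>1$, let $k\ge2$ be even, and let $T\subset\{0,\ldots,k-2\}$. The functionals $r_n$, $n\in T$, have rank $\min(d,|T|)$ on $S_k(\Gamma_0(N))$, with one exception: if $N=11$, $k\ge4$, and $T$ consists of all indices other than $k/2-1$, then $|T|=d$ and the rank is $d-1$.
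\end{corollary}

As in \cite{Wang}, we use the fact that a real form in $\ker E$ has at least $q$ zeros on the imaginary axis. We then study the remaining zeros for all forms in the kernel at once. If the kernel is large, some member must have many zeros off the axis, and the degree of the divisor leaves no room for them.

The sections are arranged as follows. Section~\ref{sec_real} contains two facts about real curves. Section~\ref{sec_modular} applies them to $X_0(N)$ and proves Theorems~\ref{thm_rank} and~\ref{thm_sharp}. Section~\ref{sec_level} uses hyperbolic geometry to prove Theorems~\ref{thm_level} and~\ref{thm_two}. Section~\ref{sec_periods} treats the critical periods and records what remains open.

\section{Real linear systems and zeros on an arc}\label{sec_real}

\subsection{Basic tools}

Let $X$ be a compact Riemann surface of genus $g\ge1$ with an antiholomorphic involution $\sigma$. Its fixed set $X(\R)$ is a union of circles. Fix one of these, $C_0$, and an open arc $I\subset C_0$ whose complement $J=C_0\setminus I$ is a nondegenerate closed arc.

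A real line bundle is \emph{even} if the divisor of a nonzero real meromorphic section has even degree on each component of $X(\R)$. The canonical bundle $\KK$ is even, since circles are orientable. A \emph{real linear system} is a nonzero real vector space $W$ of real holomorphic sections of a real line bundle. We put
\[
n(W)=\max_{0\ne f\in W}\ \sum_{P\in X\setminus I}\ord_Pf.
\]

The next lemma is a variant, for distinct points on a prescribed arc, of Scheiderer's theorem on totally real divisors \cite{Sch}; see also \cite{BKP}.

\begin{lemma}\label{lem_arc}
Let $I'\subset I$ be a nonempty open arc. Every even line bundle of sufficiently large degree has a real holomorphic section whose zeros are all simple and lie in $I'$.
\end{lemma}

\begin{proof}
Let $\mathbb T$ be the identity component of the real locus of the Jacobian, a compact torus of dimension $g$. Fix $P_0\in C_0$. If $\LL$ is even of degree $m$, then $\LL(-mP_0)\in\mathbb T$. Indeed, the real points of a divisor of $\LL$ can be moved together in pairs, and each $P+\sigma P$ can be moved to $2P_0$, through real divisors.

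A basis of real holomorphic differentials stays independent on $I'$. Hence the Abel--Jacobi sum $(I')^g\to\mathbb T$ is a local diffeomorphism on some nonempty open set $O$. The $a$-fold sum of a nonempty open subset of a torus is the whole torus for large $a$. Fix $a\ge3$ such that $O^a\to\mathbb T$ is onto. For $m\ge ag$, the fiber of
\[
O^a\times(I')^{m-ag}\longrightarrow\mathbb T
\]
over $\LL(-mP_0)$ is nonempty. Any two of the $m$ coordinates can be perturbed freely within this fiber, by adjusting a factor $O$ that contains neither. The locus where they coincide is therefore closed and nowhere dense in the fiber. So the fiber contains $m$ distinct points of $I'$ as coordinates. By Abel's theorem they form the divisor of a section of $\LL$, and a scalar multiple of this section is real.
\end{proof}

\subsection{Forcing zeros off the arc}

A section of an even bundle that vanishes on a real component vanishes there twice. This observation underlies the Clifford inequalities of Huisman \cite{Hu} and Monnier \cite{Mo}. Modular curves have few real components, so we need to gain zeros from the rest of the surface as well. Construction (3) below is suggested by Macdonald's relations in the cohomology of symmetric products \cite{Mac}.

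\begin{proposition}\label{prop_top}
Assume at least one of the following:
\begin{enumerate}
\item[(a)] $X\setminus X(\R)$ is connected;
\item[(b)] $X(\R)$ is disconnected;
\item[(c)] $g=2$, and some real holomorphic differential has no zero on $I$.
\end{enumerate}
Then every real linear system $W$ of dimension $r+1$ in an even line bundle satisfies
\[
n(W)\ge r+\min(r,g).
\]
\end{proposition}

\begin{proof}
We may assume $r\ge1$. Let $S$ be the unit sphere of $W$ for some Euclidean norm. By a \emph{test of size $e$} we mean a compact set $A\subset X\setminus C_0$ and a continuous odd map $\psi:S\to\R^e$, such that each $f$ with $\psi(f)=0$ has at least $2e$ zeros in $A$, with multiplicity.

Put $c=\min(r,g)$. It suffices to find tests with disjoint sets and total size $c$. Indeed, adjoining the values at $r-c$ distinct points of $J$ gives an odd map $S\to\R^r$. It vanishes at some $f$ by the Borsuk--Ulam theorem, and this $f$ has at least $2c+(r-c)$ zeros off $I$. We construct three kinds of tests.

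(1) A component $A\ne C_0$ of $X(\R)$ carries a test of size one. Take for $\psi$ the value at a point of $A$, and use evenness.

(2) A simple closed curve $A$ on which $\sigma$ acts freely carries a test of size one. Parametrize $A$ by $\R/2\Z$ so that $\sigma(t)=t+1$. Choose a nowhere-zero continuous section over $[0,1]$ with conjugate end values, and extend it by $\sigma$. In this trivialization $f$ becomes a function $F$ with $F(t+1)=\overline{F(t)}$. If $F$ has no zero, a continuous argument $\theta$ of $F$ on $[0,1]$ satisfies $\theta(0)+\theta(1)=2\pi j$ for an integer $j$. The parity of $j$ is independent of the branch, is locally constant in $f$, and changes when $f$ is replaced by $-f$. Put $\psi(f)=(-1)^j\min|F|$, and $\psi(f)=0$ if $F$ has a zero. Since zeros on $A$ occur in conjugate pairs, this is a test.

(3) Let $r\ge2$, and let $T\subset X$ be a compact one-holed torus disjoint from $\sigma T$. Then $T\cup\sigma T$ carries a test of size two. To see this, choose a continuous map $\pi:X\to\C/\Z[i]$ that sends the interior of $T$ homeomorphically onto the complement of $0$ and sends everything else to $0$. We may arrange that $\pi$ is biholomorphic near an interior point $p$ of $T$. The map
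\[
f\longmapsto\sum_P(\ord_Pf)\,\pi(P)
\]
is continuous on $S/\{\pm1\}$, whose fundamental group is finite. It therefore lifts to an even continuous map $\alpha:S\to\C$.

Let $\vartheta$ be an entire function with simple zeros exactly at the lifts of $\pi(p)$. Let $U\subset S$ be the open set of sections with at most one zero in $T$, with multiplicity. Trivialize the bundle holomorphically near $p$, and consider
\[
Q(f)=f(p)/\vartheta(\alpha(f)),\qquad f\in U.
\]
On $U$ the numerator and denominator have the same zeros. Let $f_0$ be one of them, and use $t=\pi-\pi(p)$ as a coordinate at $p$. A section $f$ near $f_0$ has a simple zero at some small $t(f)$, and $\alpha(f)=\alpha(f_0)+t(f)$. Cancelling $t(f)$ shows that the value $Q(f_0)=-f_0'(p)/\vartheta'(\alpha(f_0))$ makes $Q$ continuous. Thus $Q:U\to\C^\times$ is continuous and odd. Multiply $Q/|Q|$ by an even continuous function on $S$ that vanishes exactly off $U$, and extend by zero. If the resulting map vanishes at $f$, then $f$ has two zeros in $T$ and two in $\sigma T$.

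Now let $b$ be the number of components of $X(\R)$. The surface $X/\sigma$ has $b$ boundary circles and Euler characteristic $1-g$. In case (a) it is nonorientable, so its interior contains $g+1-b$ disjoint M\"obius bands. Their cores lift to curves as in (2). Together with (1), this gives $g$ disjoint tests of size one, and we use $c$ of them.

If (a) fails, each half of $X\setminus X(\R)$ contains $(g+1-b)/2$ disjoint one-holed tori. When $b\ge2$, tests of kinds (1) and (3) realize the total size $c$. When $b=1$ and $g=2$, one test of kind (3) suffices for $r\ge2$.

There remains case (c) with $b=r=1$. Suppose $n(W)\le1$, and let $\phi$ be the ratio of two basis elements of $W$. No nonzero member of $W$ has a nonreal zero, so $\phi^{-1}(\PP^1(\R))=C_0$. Hence $\phi$ has no critical point on $C_0$. No nonzero member vanishes at two points of $J$, so $\phi$ is injective on $J$ and $\phi(J)\ne\PP^1(\R)$. After a change of basis, $\infty\notin\phi(J)$. Then all poles of $\phi$ are simple and lie on $I$, and $\phi$ crosses $\infty$ in the same direction at each. For the differential $\omega$ in (c), the residues of $\phi\omega$ are therefore nonzero real numbers of one sign. This contradicts the residue theorem.
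\end{proof}

\section{Applications to modular \texorpdfstring{$L$}{L}-functions}\label{sec_modular}

When $g=0$, \eqref{eq_wang} gives $\rho(q)=\min(d,q)$, and the second assertion of Theorem~\ref{thm_sharp} follows from \cite[Corollary~2.6]{Wang}. In this section and the next we therefore assume $g\ge1$, so that $N\ge11$.

\subsection{The real curve \texorpdfstring{$X_0(N)$}{X0(N)}}

Take $X=X_0(N)$, with $\sigma$ induced by $z\mapsto-\bar z$, and write $[z]$ for the image of $z\in\HH$. The positive imaginary axis maps injectively onto an arc $I\subset X(\R)$ joining two distinct cusps, and $X(\R)$ contains no elliptic point \cite[Proposition~3.5 and the proof of Proposition~4.3]{Wang}; see also \cite{Sn}.

The map $f\mapsto f(z)(i\,dz)^{k/2}$ identifies $S_k(\Gamma_0(N))$ with the holomorphic sections of
\[
\LL_k=\KK^{k/2}\Bigl((k/2-1)\sum_{c\text{ cusp}}c+\sum_{P\text{ elliptic}}\bigl\lfloor\tfrac k2(1-1/e_P)\bigr\rfloor P\Bigr),
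\]
where $e_P$ is the order of $P$. The real sections form the space $V_k$ of cusp forms with real Fourier coefficients. By the Riemann--Roch theorem, $\deg\LL_k=d+\delta-1$.

An evaluation map $E$ of length $q$ is real on $V_k$, so $W=V_k\cap\ker E$ has real dimension $d-\rank E$. By \eqref{eq_mellin}, $f\in W$ means that $f(ie^x)$ is orthogonal to the $q$ functions $x^ae^{s_ix}$. These form an extended complete Chebyshev system, so a nonzero such $f$ changes sign at least $q$ times on $I$ \cite[Lemmas~2.2 and~2.3]{Wang}. If $W\ne0$, we conclude that
\begin{equation}\label{eq_kernel}
n(W)\le d+\delta-1-q.
\end{equation}

\begin{lemma}\label{lem_even}
The bundle $\LL_k$ is even.
\end{lemma}

\begin{proof}
We must show that each real component contains an even number of cusps. An arc between consecutive cusps lifts to the axis of a reflection $z\mapsto M\bar z$. Here $M$ is an integral matrix of determinant $-1$ and trace $0$, with lower-left entry divisible by $N$. The endpoints of the axis are $u/v$ and $u'/v'$, where $(u,v)$ and $(u',v')$ are primitive eigenvectors of $M$. Since $2x=(x+Mx)+(x-Mx)$, these vectors span a lattice containing $2\Z^2$. Its index $m$ is $1$ or $2$, by primitivity. The lower-left entry of $M$ is $\pm2vv'/m$, so
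\[
N\mid 2vv'/m,\qquad \gcd(v,v')\mid m.
\]
Let $\ell$ be an odd prime factor of $N$, or let $\ell=4$ if $N$ is a power of two. Then $\ell$ divides exactly one of $v,v'$. Divisibility of the denominator by $\ell$ is invariant under $\Gamma_0(N)$. Cusps with and without this property thus alternate along each component.
\end{proof}

\begin{lemma}\label{lem_type}
The pair $(X_0(N),I)$ satisfies one of the hypotheses of Proposition~\ref{prop_top}.
\end{lemma}

\begin{proof}
Suppose that (a) and (b) fail. Then the circle $X(\R)$ divides $X$ into two halves, and $g$ is even. The involution $w_N$ commutes with $\sigma$ and is a half-turn about the real point $[i/\sqrt N]$. It therefore exchanges the halves and reverses the circle, so it has exactly two fixed points. The number of its fixed points is at least the class number $h(-4N)$ \cite[p.~454]{Ogg}. By the classification of imaginary quadratic fields of class number at most two (see \cite{Wat}) and the class number formula for orders, $h(-4N)\le2$ holds only for
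\[
N\le10\quad\text{and}\quad N=12,13,15,16,18,22,25,28,37,58.
\]
The levels in this list with positive even genus are $22,28,37,58$. For $N=28$ we have $g=2$, and the form $\eta(z)\eta(2z)\eta(7z)\eta(14z)$ verifies (c).

For $N=22,37,58$, take $(a,b)=(5,9),(5,15),(9,13)$, respectively. Then $0<a<b<N/2$ and $ab\equiv1\pmod N$. Suppose $\gamma z=-\bar z$, where $\gamma\in\Gamma_0(N)$ has bottom row $(u,v)$. Then $|uz+v|=1$. It follows that $2\operatorname{Re}z\in\Z$, or $\operatorname{Im}z<1/N$, or $z=(j+i)/N$ with $j^2\equiv1\pmod N$. Hence the connected set
\[
\{z:0<\operatorname{Re}z<1/2,\ \operatorname{Im}z>1/N\}\cup\{(a+i)/N,\ (b+i)/N\}
\]
maps into $X\setminus X(\R)$. But $\left(\begin{smallmatrix}a&(ab-1)/N\\N&b\end{smallmatrix}\right)$ sends $(-b+i)/N$ to $(a+i)/N$, so the two added points are conjugate on $X$. This is impossible, since $\sigma$ exchanges the halves.
\end{proof}

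\subsection{Rank bounds and the Fricke quotient}

Let $d_\pm$ be the dimension of the Fricke eigenspace on which $\Lambda_N(f,k-s)=\pm\Lambda_N(f,s)$. The trace formula for $w_N$ gives
\begin{equation}\label{eq_fricke}
d_-=\frac{d-\delta-1}2+h_N;
\end{equation}
see \cite[Proposition~3.1]{Mar} and the proof of \cite[Theorem~3.7]{Wang}.

\begin{proof}[Proof of Theorem~\ref{thm_rank}]
Suppose $E$ is not injective, and write $\rank E=d-1-r$. Proposition~\ref{prop_top}, the two lemmas above, and \eqref{eq_kernel} give
\[
r+\min(r,g)\le d+\delta-1-q.
\]
If $r\ge g$, then $\rank E\ge q+g-\delta\ge q$. If $r<g$, then $\rank E\ge(d+q-\delta-1)/2$. Rounding up proves the lower bound.

For the upper bound, take $q$ distinct nodes placed symmetrically about $k/2$. The rank on the eigenspace of sign $+$ is at most $\lceil q/2\rceil$. So the total rank is at most $\lceil q/2\rceil+d_-$, which equals $\lfloor(d+q-\delta)/2\rfloor+h_N$ by \eqref{eq_fricke}.
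\end{proof}

\subsection{Sharpness in large weight}

In large weight, values of $\Lambda_N$ can imitate the values of a form of fixed weight at points of $I$.

\begin{lemma}\label{lem_laplace}
There are an even integer $k_1>0$ and a nondegenerate compact interval $\Omega\subset\R$, depending only on $N$, with the following property. Fix an even $k_0\ge4$, a norm on $V_{k_0}$, and $\varepsilon>0$. For every sufficiently large $k\equiv k_0\pmod{k_1}$ there exist
\begin{enumerate}
\item a set $\Sigma\subset\R$ of cardinality $d_k-d_{k_0}$,
\item an isomorphism $\iota$ from $V_{k_0}$ onto $\{f\in V_k:\Lambda_N(f,\cdot)|_\Sigma=0\}$,
\item continuous functions $s:\Omega\to(-\infty,\min\Sigma)$ and $Z:\Omega\to(0,\infty)$, with $s$ strictly increasing,
\end{enumerate}
such that
\begin{equation}\label{eq_approx}
\bigl|Z(x)^{-1}\Lambda_N(\iota h,s(x))-h(ie^x)\bigr|\le\varepsilon\|h\|\qquad(h\in V_{k_0},\ x\in\Omega).
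\end{equation}
\end{lemma}

\begin{proof}
We use the classical eta quotient
\[
G(z)=\prod_{t\mid N}\eta(tz)^{24t\mu(N/t)},
\]
where $\mu$ is the M\"obius function. It has weight $k_1=12\sum_{t\mid N}t\mu(N/t)>0$ and is positive on the imaginary axis. Its order at a cusp of denominator $v\mid N$ is a positive multiple of $\sum_{t\mid N}\mu(N/t)\gcd(v,t)^2$. This sum is positive for $v=N$ and zero otherwise, so $G$ vanishes only at $\infty$.

Write $k=k_0+mk_1$ and $p=m\ord_\infty G$. Multiplication by $G^m$ gives $\LL_k\simeq\LL_{k_0}(p\infty)$. Hence $p=d_k-d_{k_0}$ and
\begin{equation}\label{eq_Gm}
G^mV_{k_0}=\{f\in V_k:a_f(1)=\cdots=a_f(p)=0\}.
\end{equation}
In particular, these $p$ coefficient functionals are independent on $V_k$.

Put $\varphi(x)=\log G(ie^x)$. The expansion at $\infty$ shows that $\varphi'$ decreases strictly to $-\infty$ on some half-line $[x_1,\infty)$. The expansion at $0$ shows that $\varphi'$ is bounded on $(-\infty,x_1]$. Choose $\Omega\subset(x_1,\infty)$ on which $-\varphi'>1+\sup_{(-\infty,x_1]}|\varphi'|$. For $x\in\Omega$, the function $\varphi(\xi)-\varphi'(x)\xi$ then increases strictly for $\xi<x$ and decreases strictly for $\xi>x$. It tends to $-\infty$ at least linearly at both ends, uniformly in $x$. Set
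\[
s(x)=-m\varphi'(x),\qquad Z(x)=N^{s(x)/2}\int_\R e^{m\varphi(\xi)+s(x)\xi}\,d\xi.
\]
Then $Z(x)^{-1}\Lambda_N(G^mh,s(x))$ is the mean of the bounded continuous function $h(ie^\xi)$ against a probability measure. As $m\to\infty$, this measure concentrates at $x$, uniformly for $x\in\Omega$. So for all large $m$, \eqref{eq_approx} holds with $G^mh$ in place of $\iota h$ and $\varepsilon/2$ in place of $\varepsilon$.

Fix such an $m$. It remains to replace the coefficients in \eqref{eq_Gm} by evaluations. For $1\le n\le p$, let $Q_n$ be the polynomial of degree less than $p$ with $Q_n(1/j)=\ind_{\{j=n\}}$ for $1\le j\le p$. For large real $t$, the functionals
\[
f\longmapsto\sum_{j\ge1}a_f(j)\,Q_n(1/j)\,(n/j)^t,\qquad 1\le n\le p,
\]
have the same span as the evaluations at $\Sigma=\{t,t+1,\ldots,t+p-1\}$. By dominated convergence they tend to $a_f(n)$ as $t\to\infty$. Since the limits are independent, the common kernel is, for large $t$, the image of an injective linear map $\iota_t:V_{k_0}\to V_k$ with $\iota_th\to G^mh$. Take $\iota=\iota_t$ with $t$ sufficiently large.
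\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
It suffices to treat one even residue class modulo $k_1$. Let $I'$ be the set of points $[ie^x]$ with $x$ interior to $\Omega$. Choose $k_0\ge4$ in the class so large that $D_0=\deg\LL_{k_0}>4g-4$ and that Lemma~\ref{lem_arc} applies to the even bundles $\LL_{k_0}$ and $\LL_{k_0}\otimes\KK^{-1}$. We apply Lemma~\ref{lem_laplace} with a small $\varepsilon$ that does not depend on $k$.

First choose $h\in V_{k_0}$ with $D_0$ simple zeros on $I'$. For small $\varepsilon$, \eqref{eq_approx} gives $D_0$ sign changes of $\Lambda_N(\iota h,\cdot)$ on $s(\Omega)$. With the points of $\Sigma$ we obtain
\[
D_0+d_k-d_{k_0}=d_k+g-1
\]
distinct real zeros. By Wang's bound they are simple and there are no others. Simple zeros persist under small real perturbations, and forms with rational coefficients are dense in $V_k$. This proves the second assertion. Taking $q$ of these zeros as nodes shows that $\rho(q)<d$ for $d\le q<d+g$.

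Next we construct $d_k-g+1$ dependent evaluations. Put $q_0=D_0-2g+2=d_{k_0}-g+1$. Choose distinct points $P_j=[ie^{x_j^0}]\in I'$, $1\le j\le q_0$, whose sum $P$ satisfies $\LL_{k_0}(-P)\simeq\KK$. Since $h^0(\KK)=h^0(\KK(P_j))=g$, the $q_0$ functionals $h\mapsto h(ie^{x_j^0})$ on $V_{k_0}$ have rank $q_0-1$, and any $q_0-1$ of them are independent. So the map
\[
\Phi:\R^{q_0}\times\Omega^{q_0}\longrightarrow V_{k_0}^*,\qquad\Phi(c,x)(h)=\sum_jc_j\,h(ie^{x_j}),
\]
vanishes at a point $(c^0,x^0)$ with every $c_j^0\ne0$. A form annihilated by the image of the derivative at this point is a section of $\LL_{k_0}(-2P)$, which has degree $4g-4-D_0<0$. Thus $\Phi$ is a submersion there.

Choose a continuous right inverse of $\Phi$ on a closed ball about $0$, so small that on its image $c\ne0$ and the $x_j$ are distinct. By Brouwer's fixed-point theorem, every continuous map sufficiently close to $\Phi$ on this image has a zero on it. For small $\varepsilon$, \eqref{eq_approx} therefore provides $c\ne0$ and distinct $x_j$ with
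\[
\sum_jc_jZ(x_j)^{-1}\Lambda_N(\iota h,s(x_j))=0\qquad(h\in V_{k_0}).
\]
By Lemma~\ref{lem_laplace}(2), the evaluations at the $s(x_j)$ and at $\Sigma$ are dependent on $V_k$. Their number is $q_0+d_k-d_{k_0}=d_k-g+1$. Adding further nodes gives $\rho(q)<q$ for $d-g<q\le d$. The range $|q-d|\ge g$ is covered by Theorem~\ref{thm_rank}.
\end{proof}

\section{Rank bounds in large level}\label{sec_level}

We now bound $\dim W$ by comparing $X_0(N)$ with a large hyperbolic disc, in the spirit of the limit multiplicity method of DeGeorge and Wallach \cite{DW}. Only ratios of sections will enter, and this makes the estimates independent of the weight. In this section $N$ is large and all implied constants are absolute.

\subsection{The thick part away from the arc}

Give $Y=\Gamma_0(N)\backslash\HH$ the hyperbolic metric, with area element $dA$ and Laplacian $\Delta=y^2(\partial_x^2+\partial_y^2)$. Its area is $|Y|=\pi\mu_N/3$. Define
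\[
\rad(z)=\min\Bigl\{\dist([z],I),\ \tfrac12\min_{\gamma\in\Gamma_0(N)\setminus\{\pm1\}}\dist(z,\gamma z)\Bigr\},
\qquad Y_t=\{[z]:\rad(z)\ge t\}.
\]
The function $\rad$ is $1$-Lipschitz, and $Y_t$ is compact and $\sigma$-invariant for $t>0$. Bounds of the following kind for thin parts of congruence quotients are familiar (compare \cite{ABB}); we include a direct proof.

\begin{lemma}\label{lem_thin}
For $t\ge1$ we have $|Y\setminus Y_t|\ll\mu_Ne^{4t}N^{-1/15}$.
\end{lemma}

\begin{proof}
The $t$-neighborhood of $I$ is covered by the image of $\{\operatorname{Im}z>e^{-t}N^{-1/2}\}$ and its translate by $w_N$. Its area is thus at most $2e^t\sqrt N$.

Tile $Y$ by $\mu_N$ translates $\tau\mathcal F$ of the standard fundamental domain, and put $H=N^{1/15}$. The points $\tau z$ with $\operatorname{Im}z>H$ have total area $\mu_N/H$. Suppose that $z\in\mathcal F$, that $\operatorname{Im}z\le H$, and that $\tau\gamma\tau^{-1}\in\Gamma_0(N)\setminus\{\pm1\}$ moves $\tau z$ by less than $2t$. Then $\dist(i,\gamma i)\le2t+2\log H+O(1)$, so the entries of $\gamma=(\gamma_{ij})$ are $O(He^t)$. There are $O((He^t)^3)$ such matrices. For each of them, the bottom row of $\tau$ is a zero in $\PP^1(\Z/N)$ of the nonzero form
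\[
\gamma_{12}u^2+(\gamma_{22}-\gamma_{11})uv-\gamma_{21}v^2.
\]

A primitive binary quadratic form has at most $2p^{a/2}$ zeros in $\PP^1(\Z/p^a)$. Indeed, simple zeros modulo $p$ lift uniquely. A double zero is the only zero modulo $p$, and in an affine chart containing it the form is a quadratic $F$ with unit leading coefficient $b$. If $x$ and $x+y$ are zeros modulo $p^a$, then $y(by+F'(x))\equiv0$, so one factor is divisible by $p^{\lceil a/2\rceil}$. This proves the claim.

Let $e\ll He^t$ be the content of our form and $N'=N/\gcd(e,N)$. The proportion of points of $\PP^1(\Z/N)$ that are zeros is at most
\[
N'^{-1/2}\prod_{p\mid N'}2\ll N'^{-1/3}\ll(He^t/N)^{1/3}.
\]
The remaining area is therefore $O(\mu_N(He^t)^{10/3}N^{-1/3})=O(\mu_Ne^{4t}N^{-1/9})$.
\end{proof}

Convolve the indicator function of $Y_2$, lifted to $\HH$, with a fixed smooth radial probability density supported in radius $1/2$. This gives a smooth $\sigma$-invariant function $\chi:Y\to[0,1]$, supported in $Y_1$ and equal to one near $Y_3$, with bounded gradient and Laplacian. By Lemma~\ref{lem_thin},
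\begin{equation}\label{eq_cutoff}
\int_Y\bigl(1-\chi^2+|\nabla\chi|^2+|\Delta\chi|\bigr)\,dA\ll\mu_NN^{-1/15}.
\end{equation}

\subsection{Balanced bases}

Let $f_1,\ldots,f_m$ be a basis of a real linear system $W$ in any real line bundle on $X$. After trivializing the pullback of the bundle to $\HH$, put
\[
B=\sum_j|f_j|^2,\qquad\nu=\frac1{4\pi}(\Delta\log B)\,dA,
\]
where the Laplacian is distributional. The positive measure $\nu$ and the functions $f_i\bar f_j/B$ do not depend on the trivialization. They descend to $Y$ away from the elliptic points.

The normalization in the next lemma is due to Bourguignon, Li, and Yau \cite{BLY}. The comparison of $\nu$ with the zeros of a random section is a real version of a standard device \cite{SZ}.

\begin{lemma}\label{lem_balanced}
The basis can be chosen so that
\begin{equation}\label{eq_balanced}
\int_Y\chi\,\frac{f_i\bar f_j}B\,dA=\frac{\ind_{\{i=j\}}}m\int_Y\chi\,dA.
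\end{equation}
For every basis,
\begin{equation}\label{eq_mass}
\int_Y\chi\,d\nu\le n(W)+O(\mu_NN^{-1/15}).
\end{equation}
\end{lemma}

\begin{proof}
Start with any basis, written as a column $\mathbf f$, and consider
\[
\mathcal E(M)=\int_Y\chi\log\frac{|M\mathbf f|^2}{|\mathbf f|^2}\,dA,\qquad M\in\SL_m(\R).
\]
For some real unit vector $u$ we have $|M\mathbf f|\ge\|M\|\,|u\cdot\mathbf f|$. The function $\log|u\cdot\mathbf f|$ depends continuously on $u$ in $L^1_{\rm loc}$. Hence $\mathcal E(M)\to\infty$ as $\|M\|\to\infty$, and $\mathcal E$ has a minimum. For the basis $M\mathbf f$ at a minimum, the first variation shows that the real part of the matrix on the left of \eqref{eq_balanced} is scalar. Its trace is $\int\chi\,dA$. Its imaginary part vanishes because $\sigma$ conjugates the integrands.

For \eqref{eq_mass}, let $f=\sum\xi_jf_j$ with independent standard real Gaussians $\xi_j$. Since $\chi$ vanishes on $I$, the Poincar\'e--Lelong formula gives
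\[
\int_Y\chi\,d\nu+\frac1{4\pi}\int_Y(\Delta\chi)\log\frac{|f|^2}B\,dA=\sum_P\chi(P)\ord_Pf\le n(W).
\]
At a point where $B\ne0$, the variable $f/\sqrt B$ is a centered Gaussian in $\R^2$ of total variance one. Thus $|f|^2/B$ is distributed as $\lambda\xi^2+(1-\lambda)\xi'^2$, with $\xi,\xi'$ independent standard Gaussians and $1/2\le\lambda\le1$. The expectation of $|\log(|f|^2/B)|$ is therefore bounded by an absolute constant. Take expectations and use \eqref{eq_cutoff}.
\end{proof}

\subsection{A dimension bound uniform in the weight}

\begin{proposition}\label{prop_level}
Let $W$ be a real linear system on $X_0(N)$ with $n(W)\le(1+x)\mu_N/12$, where $|x|\le1$. Then
\[
\dim W\le[x]_+\frac{\mu_N}{12}+O\Bigl(\frac{\mu_N}{\log N}N^{-|x|/240}\Bigr).
\]
\end{proposition}

\begin{proof}
Choose a basis satisfying \eqref{eq_balanced}, and put $R=\frac1{120}\log N$. Since $|Y|/4\pi=\mu_N/12$, Lemma~\ref{lem_thin} and \eqref{eq_mass} give
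\begin{equation}\label{eq_kappa}
\frac{4\pi\nu(Y_3)}{|Y_{R+3}|}\le1+x',\qquad x'=x+C_1N^{-1/30},
\end{equation}
for an absolute constant $C_1$.

Let $[z]\in Y_{R+3}$ with $B(z)\ne0$. The hyperbolic disc $D(z,R)$ embeds in $Y_3$. The complex section
\[
F=B(z)^{-1/2}\sum_j\overline{f_j(z)}\,f_j
\]
satisfies $|F(z)|^2=B(z)$, and $\int\chi|F|^2B^{-1}dA\le|Y|/m$ by \eqref{eq_balanced}. Write $M_t$ for the mean over the circle of radius $t$ about $z$. As $\log|F|$ is subharmonic, Jensen's inequality gives $M_t(|F|^2/B)\ge e^{-u_t(z)}$, where
\[
u_t(z)=M_t\log B-\log B(z)=\int_0^t\frac{2\nu(D(z,\tau))}{\sinh\tau}\,d\tau.
\]
The last equality is Green's formula. Integrating in polar coordinates, we obtain
\begin{equation}\label{eq_local}
\frac{|Y|}m\ge2\pi\int_0^Re^{-u_t(z)}\sinh t\,dt.
\end{equation}

A disc of radius $\tau$ has area $4\pi\sinh^2(\tau/2)$. By Fubini's theorem,
\[
\int_{Y_{R+3}}\nu(D(z,\tau))\,dA(z)\le4\pi\sinh^2(\tau/2)\,\nu(Y_3)\qquad(\tau\le R).
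\]
By \eqref{eq_kappa}, the mean of $u_t$ over $Y_{R+3}$ is therefore at most
\[
(1+x')\int_0^t\tanh(\tau/2)\,d\tau=(1+x')\log\cosh^2(t/2).
\]
Average \eqref{eq_local} over $Y_{R+3}$, apply Jensen's inequality again, and substitute $e^v=\cosh^2(t/2)$. With $L=\log\cosh^2(R/2)=R+O(1)$, the result is
\[
\frac{|Y|}m\ge4\pi\int_0^Le^{-x'v}\,dv.
\]
Consequently
\[
\frac{12m}{\mu_N}\le\frac{x'}{1-e^{-x'L}}=[x']_++\frac{|x'|}{e^{|x'|L}-1}\le[x']_++\frac{e^{-|x'|L/2}}L,
\]
where the two middle expressions are read as $1/L$ if $x'=0$. Replacing $x'$ by $x$ changes the right side by an amount within the stated error.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_level}]
By Theorem~\ref{thm_rank} we may assume $|q-d|<\delta\le\mu_N/12$. The loss of rank never exceeds $g$, so by enlarging $C$ we may also assume that $N$ is large. Let $E$ have length $q$, and suppose $W=V_k\cap\ker E\ne0$. By \eqref{eq_kernel}, Proposition~\ref{prop_level} applies with $x=12(d-q)/\mu_N$. The theorem follows because
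\[
\min(d,q)-\rank E=\dim W-[d-q]_+.\qedhere
\]
\end{proof}

\subsection{Weight two}

We adapt the argument of Li and Yau \cite{LY} that Abramovich \cite{Ab} used to bound the gonality of modular curves. Our function may have arbitrarily large degree, and \eqref{eq_mass} takes the place of a degree bound. We use the Kim--Sarnak estimate \cite[Appendix~2]{Kim}: every smooth compactly supported real function $\psi$ of mean zero on $Y$ satisfies
\begin{equation}\label{eq_gap}
\int_Y|\nabla\psi|^2\,dA\ge\frac{975}{4096}\int_Y\psi^2\,dA.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_two}]
Suppose that the $q$ coordinates of an evaluation map are dependent. Then some nonzero real combination $u$ of the functions $x^ae^{s_ix}$ satisfies
\[
\int_\R f(ie^x)u(x)\,dx=0\qquad(f\in V_2).
\]
By the Chebyshev property, $u$ has at most $q-1$ real zeros.

Richter's theorem \cite{Ri} states that the integrals of finitely many integrable functions are reproduced by a finitely supported positive measure. Apply it to the above integrands, for $f$ in a basis, and to $u(x)^2e^{-x^2}$. The last function ensures that $u$ does not vanish on the whole support. Discarding the points where it does vanish, we obtain $0<y_1<\cdots<y_M$, with $M\ge1$, and nonzero real numbers $c_j$ such that
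\[
\sum_jc_jf(iy_j)=0\qquad(f\in V_2).
\]
The sequence $(c_j)$ has at most $q-1$ sign changes.

Use $y=-iz$ as a local coordinate. The relation says that the principal parts $c_j/(y-y_j)$ have residue sum zero against every holomorphic differential. By Serre duality they are the principal parts of a meromorphic function $\phi$ on $X$ with no other poles. Averaging with its conjugate, we may take $\phi$ real. It has degree $M$. There are at least $M-q$ indices $j$ with $c_jc_{j+1}>0$, and for each of them $\phi$ takes every real value between $y_j$ and $y_{j+1}$. Regard $1$ and $\phi$ as sections of $\mathcal O(\sum_j[iy_j])$. Their real span $W$ then satisfies $n(W)\le q$.

Choose a basis $f_1,f_2$ of $W$ satisfying \eqref{eq_balanced}. The map
\[
\mathbf v=B^{-1}\bigl(|f_1|^2-|f_2|^2,\ 2\operatorname{Re}f_1\bar f_2,\ 2\operatorname{Im}f_1\bar f_2\bigr)
\]
is the stereographic image of $f_1/f_2$. It is a smooth map to the unit sphere, with $\int\chi\mathbf v\,dA=0$ and $|\nabla\mathbf v|^2dA\le8\pi\nu$. Since $|\mathbf v|=1$, we have $|\nabla(\chi\mathbf v)|^2=|\nabla\chi|^2+\chi^2|\nabla\mathbf v|^2$. Sum \eqref{eq_gap} over the components of $\chi\mathbf v$, and use \eqref{eq_cutoff} and \eqref{eq_mass}:
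\[
\frac{975}{4096}\cdot\frac{\pi\mu_N}3\le8\pi q+O(\mu_NN^{-1/15}).
\]
As $975/98304>1/101$, this forces $q>\mu_N/101$ for large $N$.
\end{proof}

\section{Critical period maps}\label{sec_periods}

\subsection{The rank of a set of periods}

\begin{proof}[Proof of Corollary~\ref{cor_periods}]
If $g=0$, Theorem~\ref{thm_rank} gives maximal rank for every $T$. It does so also for $k=2$, where $|T|\le1=d-\delta$. Now let $g\ge1$ and $k\ge4$. Write $c$ for the number of cusps, and $e_2,e_3$ for the numbers of elliptic points of orders two and three. The dimension formula gives
\[
d-g=(k-2)(g-1+c/2)+e_2\lfloor k/4\rfloor+e_3\lfloor k/3\rfloor-1.
\]
If $g\ge2$ or $c\ge4$, this is at least $2k-5\ge k-1$. The other levels of positive genus are $11,17,19$, each with $g=1$ and $c=2$. At level $17$ we have $e_2=2$, and at level $19$ we have $e_3=2$, so again $d-g\ge k-1$. In all these cases Theorem~\ref{thm_rank} shows that all $k-1$ periods are independent.

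At level $11$ we have $d=k-2$, $\delta=1$, and $h_{11}=0$. By Theorem~\ref{thm_rank}, the $k-1$ periods have rank $k-2$, and any $k-3$ of them are independent. So there is exactly one relation up to scaling, and it involves at least $k-2$ periods. The $k/2-1$ functionals
\[
\Lambda_{11}(\,\cdot\,,j)-\Lambda_{11}(\,\cdot\,,k-j),\qquad1\le j<k/2,
\]
vanish on the eigenspace of sign $+$, whereas $d_-=k/2-2$ by \eqref{eq_fricke}. They are therefore dependent. The unique relation thus omits $r_{k/2-1}$ and involves every other period, which proves the corollary.
\end{proof}

\subsection{Conclusions}

The function $\rho$ is now known exactly when $h_N=0$ and when $|q-d|\ge\delta$, and up to $O(g/\log N)$ in general. We have not determined the true order of the loss at $q=d$. The Fricke involution has $2g+2-4h_N\ge h(-4N)$ fixed points for $N>4$. Hence Theorems~\ref{thm_rank} and~\ref{thm_level} give, in every even weight,
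\[
\frac{h(-4N)}4-1\le d-\rho(d)\le C\frac{\mu_N}{\log N}.
\]
The left side is $N^{1/2+o(1)}$ by Siegel's theorem. We do not know whether the right side can be lowered by a power of $N$. Nor do we know the largest number of real zeros of $\Lambda_N(f,\cdot)$ in fixed weight and large level.

\end{document}
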